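# Long-time dynamics of a randomly diluted neural network with variable activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ binary neurons storing biased patterns in asymmetrically diluted Hebbian synapses, with $C$ connections per neuron and $1\ll C\ll N$. We prove that the one-step equations for the overlaps describe a single network for a time exponential in $N$, provided they converge to a stable fixed point with susceptibility below one. For susceptibility above one this is false. The result covers parallel updating at every positive temperature. It also covers zero temperature if each neuron is updated with probability less than one. For the activity-preserving threshold the condition on the susceptibility is automatic, and we obtain a sharp storage capacity for every pattern activity.

## 1. Introduction

The Hopfield model [1] was adapted to patterns of low activity in [2, 3]. Derrida, Gardner and Zippelius [4] observed that strong asymmetric dilution makes the dynamics solvable, and this was applied to biased patterns in [5, 6]. Großkinsky [7] used the resulting one-step equations to find the load, threshold and temperature at which given overlaps can still improve. Iterating these equations is justified there by the absence of common ancestors, which requires very small $C$ and lasts for at most about $\ln N/\ln C$ steps. Generating functionals give the equations for all $1\ll C\ll N$, but at fixed times [8].

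A storage capacity is a statement about long times, when every neuron has fed back on itself. The rigorous mean-field theorems for asymmetric random couplings in [9, 10], and their recent extensions [11, 12], hold on bounded time intervals. Rigorous capacities for diluted networks [13, 14] concern symmetric couplings and are lower bounds. We know of no earlier proof of long-time retrieval up to the predicted capacity in the present model.

We give such a proof. The evolution equations and the predicted capacity are not new. Neither are the distribution of the stationary activities [15] and the square-root growth of differences at zero temperature [4, 16]. Our starting point is an entropy inequality, obtained by the large deviation calculation of [9, 10] and used in the manner of [17]. From it we construct a set of states to which the network returns with overwhelming probability.

The next two subsections give the model and the main theorem. Section 2 treats finite times and section 3 long times. The storage capacity is derived in section 4, and section 5 summarizes the results.

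### 1.1 The model

There are $p$ patterns with independent entries $\xi_i^\nu\in\{0,1\}$ of mean $a\in(0,1)$. Put $\eta_i^\nu=(\xi_i^\nu-a)/\sqrt{a(1-a)}$. For ordered pairs $i\ne j$ let $c_{ij}\in\{0,1\}$ be independent with mean $c$, and set $C=cN$. The synapses are $J_{ii}=0$ and

$$J_{ij}=\frac{c_{ij}w_{ij}}{C},\qquad w_{ij}=\sum_{\nu=1}^p\eta_i^\nu\eta_j^\nu. \tag{1}$$

We let $N\to\infty$ with

$$C\to\infty,\qquad c\to0,\qquad p/C\to\alpha\in(0,\infty), \tag{2}$$

at arbitrary rates.

Write $\langle x,y\rangle=N^{-1}\sum_i x_iy_i$ and $\|x\|^2=\langle x,x\rangle$. The pattern to be retrieved is $\xi=\xi^1$. We measure a state by

$$M(x)=\frac{\langle\xi-a,x\rangle}{a(1-a)},\qquad A(x)=\langle1,x\rangle,\qquad B(x)^2=\sum_{\nu\ge2}\langle\eta^\nu,x\rangle^2,$$

and put $m=(M,A)$. The overlaps of [7] are $m_\uparrow=A+(1-a)M$ and $m_\downarrow=1-A+aM$.

Given $S(t)\in\{0,1\}^N$, the neurons are independent at the next step, with

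$$P(S_i(t+1)=1)=(1-r)S_i(t)+r\,g\big((JS(t))_i-Q\big). \tag{3}$$

Here $g(h)=(1+e^{-2h/T})^{-1}$, which is the step function for $T=0$. The threshold $Q=Q(m(S(t)))$ is any twice continuously differentiable function on $\{A>0\}$, for example a constant. Each neuron is updated with probability $r\in(0,1]$, and $r=1$ is the model of [7]. **Throughout we assume $T>0$ or $r<1$.**

### 1.2 Theoretical description

Let $\gamma$ be the standard Gaussian measure and $\phi_v(h)=\int g(h+\sqrt v z)\gamma(dz)$. The signal $f_m=(\xi-a)M-Q(m)$ takes a value $f_\uparrow$ for $\xi=1$ and a value $f_\downarrow$ for $\xi=0$. With $\phi_{\uparrow,\downarrow}=\phi_{\alpha A}(f_{\uparrow,\downarrow})$, the one-step map is

$$F(m)=(1-r)m+r\big(\phi_\uparrow-\phi_\downarrow,\ a\phi_\uparrow+(1-a)\phi_\downarrow\big). \tag{4}$$

For $r=1$ these are the evolution equations of [7]. We also need the susceptibility

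$$\chi(m)=a\,\phi'_{\alpha A}(f_\uparrow)+(1-a)\,\phi'_{\alpha A}(f_\downarrow). \tag{5}$$

A *cue* is a state $s_0$ such that the patterns and $s_0$ are jointly independent of the $c_{ij}$, and, in probability, $B(s_0)\to0$ and $m(s_0)\to m_0=(M_0,A_0)$ with $A_0>0$. Examples are $\xi$ itself and copies of $\xi$ with independent errors.

**Theorem 1.** *Suppose that $F^t(m_0)\to m^*=(M^*,A^*)$ with $A^*>0$, and that the eigenvalues of $F'(m^*)$ have modulus below one. Let $\chi=\chi(m^*)$.*

*(i) If $\chi<1$, then for every $\varepsilon>0$ there is $\delta>0$ with the following property. With probability tending to one over the network and the cue, every initial state that differs from $s_0$ in at most $\delta N$ neurons satisfies*

$$P\Big(|m(S(t))-F^t(m_0)|+B(S(t))\le\varepsilon\ \text{ for all }t\le e^{\delta N}\Big)\ge1-e^{-\delta N}. \tag{6}$$

*(ii) If $\chi>1$, the assertion of (i) is false for all small $\varepsilon$.*

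The probability in (6) refers to the updating noise only. The $\delta N$ errors may be chosen with full knowledge of the synapses. Below, $K$ and $\kappa$ denote positive constants that may change from line to line.

## 2. Dynamical properties for finite times

### 2.1 Distribution of the local fields

For a binary vector $Y$ we split the field as

$$JY=(\xi-a)M(Y)+\mathsf bY+\mathsf ZY+O(p/N), \tag{7}$$

where $\mathsf bY=\sum_{\nu\ge2}\eta^\nu\langle\eta^\nu,Y\rangle$ and $\mathsf Z_{ij}=(c_{ij}-c)w_{ij}/C$ for $i\neq j$, with $\mathsf Z_{ii}=0$. The error comes from the diagonal. We generate the updating noise by independent uniform variables $U_i^l$, $l=1,2,\dots$. A neuron with firing probability $x_i$ fires if $U_i^l<x_i$, and each $l$ is used once.

In the appendix we construct events $\Omega_N$ for the network and the cue, with probability tending to one. We fix an arbitrary sequence of realizations in $\Omega_N$.

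Take countably many binary vectors $Y^j$, which may depend on the synapses and the noise in any way. Along a subsequence, the joint empirical distribution over $i$ of the entries of

$$\xi,\quad s_0,\quad Y^j,\quad \mathsf bY^j,\quad \mathsf ZY^j,\quad U^l$$

converges in a product of copies of $[-\infty,\infty]$. Further bounded vectors may be included. We call the result a *limit* and denote its random variables by $\xi,s_0,Y^j,b^j,Z^j,U^l$. In a limit, $\mathbb E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the expectation and the $L^2$ product and norm. Whenever countably many statements hold with probability tending to one over the noise, we choose the subsequence and the noise so that all of them hold.

Put $\omega=(\xi,s_0,(b^j))$ and $U=(U^l)$, and let $\mathcal F$ be a family of the $Y^j$. Under the *reference law*, $\omega$ has its actual distribution and the $U^l$ are independent uniform variables. The $(Z^j)_{j\in\mathcal F}$ are centred Gaussian with covariance $\alpha\langle Y^j,Y^{j'}\rangle$, and these three groups are independent. Let $\mathcal D(\mathcal F)$ be the relative entropy of the actual law of $(\omega,U,(Z^j)_{j\in\mathcal F})$ with respect to the reference law.

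**Lemma 1.** *The following hold in every limit.*

*(a) The family $(b^j)$ is centred and independent of $\xi$. Its linear combinations satisfy $\mathbb Eb^4\le K\|b\|^4$. Moreover $\langle b^j,b^{j'}\rangle=\langle b^j,Y^{j'}\rangle=\lim\langle\mathsf bY^j,Y^{j'}\rangle$.*

*(b) For finite $\mathcal F$, with $H$ the Shannon entropy,*

$$\mathcal D(\mathcal F)\le H\big((Y^j)_{j\in\mathcal F}\ \big|\ \omega,U,(Z^j)_{j\in\mathcal F}\big). \tag{8}$$

The proof is in the appendix. We draw three consequences.

- **Cost of a family.** Suppose that a countable family is arranged in generations $0,1,2,\dots$. Suppose also that each member is a measurable function of $\omega$, $U$, one finite-valued variable $\Theta$, and the pairs $(Y^j,Z^j)$ of earlier generations. Then
$$\mathcal D(\mathcal F)\le H(\Theta). \tag{9}$$
To see this, start from a finite subfamily and enlarge it from its last generation downwards. By martingale convergence, finitely many predecessors determine each member, together with $\omega,U,\Theta$, up to an arbitrarily small conditional entropy. The chain rule then bounds the right side of (8) by $H(\Theta)$ plus an arbitrarily small error. Finally take the supremum over finite subfamilies.

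- **Linear extension.** Let $\mathcal H$ be the closed span of $\mathcal F$. By (a), $Y^j\mapsto b^j$ extends to a linear map on $\mathcal H$ with $\langle b(x),b(x')\rangle=\langle b(x),x'\rangle$. In particular $\|b(x)\|\le\|x\|$. Under the reference law, $Y^j\mapsto Z^j$ extends to a Gaussian process $Z(x)$ on $\mathcal H$. If $\mathcal D<\infty$, every almost sure statement for the reference law holds for the actual law, so $Z(x)$ is defined there too. We put
$$h(x)=f_{m(x)}+b(x)+Z(x),\qquad V(x)=\mathbb E\,x(1-x).$$

- **Gaussian approximation.** Talagrand's inequality [18] states that a law with relative entropy $\mathcal D$ to a standard Gaussian vector can be coupled to it with mean square distance at most $2\mathcal D$. Apply it conditionally on $\omega$. On any finite-dimensional subspace of $\mathcal H$ we obtain a centred Gaussian process $G$, independent of $\omega$ and with covariance $\alpha\langle x,x'\rangle$, such that
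$$\|Z(x)-G(x)\|\le\sqrt{2\alpha\mathcal D}\,\|x\|. \tag{10}$$

### 2.2 Self-averaging and mean activities

For $x\in[0,1]^N$ let $P_x$ be the law of the dynamics started from independent neurons with means $x_i$. The vector of mean activities is $X_t(x)=E_xS(t)$. We call a sequence of vectors *active* if its activity $A$ stays bounded away from zero.

**Lemma 2.** *Let $x,x'$ be active with $\|x-x'\|\to0$. Let $E_N$ be events concerning a fixed number of steps, with $P_{x'}(E_N)\ge e^{-o(N)}$. Then $S\sim P_x$ and $S'\sim P_{x'}(\cdot\mid E_N)$ can be coupled so that $\|S(t)-S'(t)\|\to0$ in probability at each of these steps. The states $S(t)$ are active with probability tending to one.*

*Proof.* Let $s,s'$ be active binary sequences with $\|s-s'\|\to0$. In any limit they coincide, and (8) is finite. Hence their fields coincide, are finite and have no atoms. So $\|X_1(s)-X_1(s')\|\to0$. Also $X_1(s)$ is active, because $r<1$ or $g>0$, and by Hoeffding's inequality so is the next state.

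The conditioned law has relative entropy $o(N)$ with respect to $P_{x'}$. By the chain rule, each of its conditional one-step laws has expected relative entropy $o(N)$ with respect to the corresponding product law. Marton's inequality [19] couples a law with relative entropy $\mathcal D$ to a product law, with expected Hamming distance at most $\sqrt{N\mathcal D/2}$. The two product laws are coupled site by site, using the first paragraph. Induction on $t$ completes the proof. ∎

In particular $\|X_t(x)-X_t(x')\|\to0$. Let $\Xi$ be a bounded function of finitely many steps which changes by $o(1)$ when active states change by $o(1)$. For each $\varepsilon>0$ there is $\kappa>0$ such that, for large $N$,

$$P_x(|\Xi-E_x\Xi|>\varepsilon)\le e^{-\kappa N}. \tag{11}$$

Otherwise we could condition on a deviation of one sign and contradict Lemma 2.

This applies to $\langle w,X_j(S(t))\rangle$, uniformly over $\|w\|\le2$, since we may choose the worst $w$ for each $N$. A union bound over a net of size $e^{O(p)}=e^{o(N)}$ in the span of the patterns then gives $B(X_j(S(t))-X_{t+j}(x))\to0$ in probability.

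Now take independent runs $S^1,S^2,\dots$ with law $P_x$ on the same network. Put $u^n=X_j(S^n(t))$ and $\bar u=X_{t+j}(x)$. In the limit, (11) gives

$$\langle u^n-\bar u,u^{n'}-\bar u\rangle=e\,\delta_{nn'},\quad \langle u^n-\bar u,\bar u\rangle=0,\quad m(u^n)=m(\bar u),\quad b(u^n)=b(\bar u), \tag{12}$$

where $e=V(\bar u)-V(u^n)$ is called the *spread*. Thus the averages of the $u^n$ converge to $\bar u$ in $L^2$. Taking $j=0$ shows that the mean activities lie in $\mathcal H$. To put the $u^n$ in $\mathcal H$ for $j\ge1$, we always include infinitely many independent continuations of each $S^n(t)$.

By (12), $h(u^n)=h(\bar u)+\sqrt{\alpha e}\,z^n$. Under the reference law the $z^n$ are independent standard Gaussians, independent of $h(\bar u)$ and $U$. If $\mathcal D<\infty$, the strong law of large numbers carries over to the actual law. For bounded measurable $\psi$, almost surely,

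$$\frac1L\sum_{n\le L}\psi\big(h(\bar u),h(u^n)\big)\longrightarrow\int\psi\big(h(\bar u),h(\bar u)+\sqrt{\alpha e}\,z\big)\gamma(dz). \tag{13}$$

**Lemma 3.** *If $x$ is active and the runs from $P_x$ belong to a family with $\mathcal D<\infty$, then the limits $x_t$ of $X_t(x)$ satisfy*

$$x_{t+1}=(1-r)x_t+r\hat x_t,\qquad\text{where }\ \hat x=\phi_{\alpha V(x)}(h(x)). \tag{14}$$

*Proof.* In the limit, $X_1(S^n(t))=(1-r)S^n(t)+rg(h(S^n(t)))$. Average over $n$, and use (12) and (13) with $j=0$, for which $e=V(x_t)$. ∎

The rule $S(t+1)=1[U^l<(1-r)S(t)+rg(h(S(t)))]$ passes to the limit, because ties have probability zero by (8). Hence (9) applies with time as the generation. The runs from the cue have $\mathcal D=0$. If we add the runs from an *arbitrary* active binary state $s$, then $\mathcal D\le\ln2$, with $\Theta=s$.

This bound persists if we also add runs from $P_{X_k(s)}$, since the limit of $X_k(s)$ is a function of the runs from $s$. Both sequences of means then solve (14) from the same starting point. Therefore

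$$\|X_{k+j}(s)-X_j(X_k(s))\|\to0 \tag{15}$$

for fixed $k,j$ and every active binary sequence $s$.

### 2.3 The stationary activities

Let $y_t$ be the limit of $X_t(s_0)$. Here $\mathcal D=0$, so $Z$ is Gaussian and independent of $\omega$. Since $\|y_t\|^2+V(y_t)=A(y_t)$,

$$\mathbb E[\hat y_t\mid\omega]=\phi_{\alpha A(y_t)}\big(f_{m(y_t)}+b(y_t)\big). \tag{16}$$

If $b(y_t)=0$, then $\|b(\hat y_t)\|^2=\langle b(\hat y_t),\hat y_t\rangle=0$ by Lemma 1(a). Induction gives $b(y_t)=0$ and $m(y_t)=F^t(m_0)$. By (14), the joint law of the $y_t$ is determined by $m_0$ and does not depend on the subsequence.

For $T=0$ we shall use the following formula, valid for $v>0$, $\tau\in[0,1]$ and any random variable $h$:

$$\mathbb E\!\int[\phi_{(1-\tau)v}(1-\phi_{(1-\tau)v})](h+\sqrt{\tau v}z)\,\gamma(dz)=\int_\tau^1\frac{\mathbb E\,e^{-h^2/(v(1+s))}}{2\pi\sqrt{1-s^2}}\,ds\ \ge\ \frac{e^{-\mathbb Eh^2/v}}{2\pi}\sqrt{1-\tau}. \tag{17}$$

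The left side is the probability that two Gaussians of variance $v$ and correlation $\tau$ lie on prescribed opposite sides of $-h$. Differentiating in $\tau$ gives the identity, and Jensen's inequality gives the bound.

**Lemma 4.** *The $y_t$ converge in $L^2$ to a variable $y^*$ with $V^*=V(y^*)>0$ and $y^*=\phi_{\alpha V^*}(f_{m^*}+Z(y^*))$. Moreover*

$$\rho^2:=\alpha\,\mathbb E\,\phi'_{\alpha V^*}(f_{m^*}+Z(y^*))^2<1.$$

*Proof.* For $0\le q\le A^*$ let

$$R(q)=\mathbb E\int\phi_{\alpha(A^*-q)}(f_{m^*}+\sqrt{\alpha q}\,z)^2\gamma(dz).$$

The Hermite expansion shows that $R$ is a power series with nonnegative coefficients, and $R(0)>0$. Also $R(q)<q$ just below $A^*$. For $T>0$ this follows from $g^2<g$, and for $T=0$ from (17). By convexity $R$ has exactly one fixed point $q^*$ in $(0,A^*)$. We have $R(q)>q$ below it, $R(q)<q$ on $(q^*,A^*)$, and $R'(q^*)<1$.

Next, $V(y_t)$ stays away from zero for $t\ge1$. Concavity gives $V(y_{t+1})\ge(1-r)V(y_t)+rV(\hat y_t)$. If $T>0$, then $V(\hat y_t)\ge\kappa$. If $T=0$, then $V(y_1)=r(1-r)\|s_0-\hat y_0\|^2>0$, and (17) gives $V(\hat y_t)\ge\kappa\sqrt{V(y_t)}$. Hence $V(y_t)\ge\min(V(y_1),\kappa^2)$.

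As $t,s\to\infty$ we have $\langle\hat y_t,\hat y_s\rangle=R(\min(\langle y_t,y_s\rangle,A^*))+o(1)$. Put $\bar q=\limsup\|y_t\|^2<A^*$. Equation (14) and convexity give $\bar q\le R(\bar q)$, so $\bar q\le q^*$.

Put $\underline q=\liminf_{t,s\to\infty}\langle y_t,y_s\rangle$. Up to a vanishing term, $y_t$ is an average of the earlier $\hat y_s$ with geometric weights. Hence $\underline q\ge R(\underline q)$, so $\underline q\ge q^*$. Thus $(y_t)$ is a Cauchy sequence and $\|y^*\|^2=q^*$. The fixed point equation follows from (14), and Gaussian integration by parts gives $\rho^2=R'(q^*)$. ∎

## 3. Dynamics for long times

Until section 3.4 we assume $\chi<1$.

### 3.1 Stability of the stationary activities

We first treat perturbations of small entropy.

**Lemma 5.** *There are $d_0>0$, $\rho_0<1$ and $K$ with the following property. Let $(x_t)$ be mean activities in a family that contains the runs from the cue and has $\mathcal D\le d_0$. If $\|x_0-y^*\|\le d_0$, then $\|x_t-y^*\|\le K\rho_0^t\|x_0-y^*\|$ for all $t$.*

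*Proof.* Consider one step from $x=y^*+\Delta$. Put $d=\|\Delta\|$, $\ell=\langle\Delta,y^*\rangle$ and $\lambda=\sqrt{2\alpha\mathcal D}$, and suppose that $d$ and $\lambda$ are small. Take $G$ from (10) on the span of $y^*$ and $\Delta$. We have $V(x)=V^*+A(\Delta)-2\ell-d^2$ and $\partial_v\phi_v=\phi_v''/2$. We claim that, in $L^2$,

$$\hat x-y^*=\phi'\cdot\big(\nabla f_{m^*}\cdot m(\Delta)+b(\Delta)+G(\Delta)\big)+\frac\alpha2\,\phi''\cdot\big(A(\Delta)-2\ell\big)+O(\mathcal E), \tag{18}$$

where $\mathcal E=(d+\sqrt\lambda)d$, and $\phi=\phi_{\alpha V^*}$ and its derivatives are evaluated at $f_{m^*}+G(y^*)$.

All derivatives of $\phi_v$ are bounded for $v$ near $\alpha V^*$. So replacing $Z(\Delta)$ by $G(\Delta)$ costs $O(\lambda d)$. The Taylor remainder is then $O(d^2)$, because $G(\Delta)$ and $b(\Delta)$ have $L^4$ norm $O(d)$. Replacing $Z(y^*)$ by $G(y^*)$ changes the bounded coefficients by $O(\lambda)$ in $L^2$, and hence by $O(\sqrt\lambda)$ in $L^4$. This proves (18).

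Let $\Delta_+=(1-r)\Delta+r(\hat x-y^*)$, and define $d_+,\ell_+$ accordingly. Then

$$\begin{aligned}
m(\Delta_+)&=F'(m^*)\,m(\Delta)+O(\mathcal E),\\
b(\Delta_+)&=(1-r+r\chi)\,b(\Delta)+O(\mathcal E),\\
\ell_+&=(1-r+r\rho^2)\,\ell+O(|m(\Delta)|)+O(\mathcal E),\\
d_+&\le(1-r+r\rho)\,d+O(|m(\Delta)|+\|b(\Delta)\|+|\ell|)+O(\mathcal E).
\end{aligned} \tag{19}$$

To check these lines, recall that $b$ is centred and independent of $(\xi,G)$.

- For the first, integration by parts gives $\mathbb E[\phi'G(\Delta)\mid\xi]=\alpha\ell\,\mathbb E[\phi''\mid\xi]$. This cancels the term with $\ell$ in (18), and what remains is the derivative of (4).
- For the second, take the scalar product of (18) with any $b(w)$. Use $\langle b(w),b(x)\rangle=\langle b(w),x\rangle$ and $\mathbb E\phi'=\chi$.
- For the third, use $y^*=\phi+O(\lambda)$ and $\mathbb E[\phi\phi'G(\Delta)]=\alpha\ell\,\mathbb E[\phi'^2+\phi\phi'']$.
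- For the fourth, write $G(\Delta)=(\ell/q^*)G(y^*)+G^\perp$. The last term is independent of $(\xi,G(y^*))$, so $\|\phi'G^\perp\|\le\rho d$.

Apart from $\mathcal E$, the system (19) is triangular with a contracting diagonal. Choose a norm $|\cdot|_*$ in which $F'(m^*)$ contracts, and put

$$\mathcal N(\Delta)=d+K_1(|\ell|+\|b(\Delta)\|)+K_2|m(\Delta)|_*.$$

Take $K_1$ large, then $K_2$ large, then $d$ and $\lambda$ small. We get $\mathcal N(\Delta_+)\le\rho_0\mathcal N(\Delta)$ with $\rho_0<1$. Since $d\le\mathcal N\le Kd$, this can be iterated if $d_0$ is small. ∎

An arbitrary perturbation need not have small entropy. It is, however, an average of perturbations that do.

For small $\sigma>0$ choose $t_0$ such that $\|y_t-y^*\|\le\sigma/8$ for $t\ge t_0$. Let $y=X_{t_0}(s_0)\in[0,1]^N$.

**Lemma 6.** *There is a function $\zeta(\sigma)\to0$ as $\sigma\to0$ such that, for every sequence $x\in[0,1]^N$ with $\|x-y\|\le\sigma$ and every fixed $j$,*

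$$\limsup_N\|X_j(x)-y\|\le\sigma/8+\rho_0^j\,\zeta(\sigma).$$

*Proof.* Define a random vector $u$ with independent entries. If $x_i>y_i$, put $u_i=1$ with probability $(x_i-y_i)/(1-y_i)$. If $x_i<y_i$, put $u_i=0$ with probability $(y_i-x_i)/y_i$. In all remaining cases put $u_i=y_i$. Each $u_i$ has mean $x_i$, so $P_x$ is the average of the laws $P_u$. Hence, exactly,

$$X_j(x)=E\,X_j(u).$$

The expected fraction of modified entries is at most $\sqrt\sigma$ plus the fraction of the $y_i$ outside $(\sqrt\sigma,1-\sqrt\sigma)$. Since $0<y^*<1$ almost surely and $\|y_{t_0}-y^*\|\le\sigma$, there is $\varpi(\sigma)\to0$ that bounds the modified fraction with probability tending to one.

Fix any sequence $u$ obeying this bound. Take a limit of the runs from $s_0$ and from $P_u$. Let $\Theta$ record whether an entry was set to $0$, set to $1$, or left alone. Then $u$ is a function of $\Theta$ and the runs from the cue. By (9), $\mathcal D\le H(\Theta)$, which tends to zero with $\sigma$. Also $\|u-y^*\|\le\sigma+\sqrt\varpi$.

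Lemma 5 now gives the asserted bound for $X_j(u)$, with $\zeta=K(\sigma+\sqrt\varpi)$. The sequence $u$ was arbitrary, so the bound is uniform in $u$. We average it using convexity of the norm. ∎

### 3.2 Loss of memory of the noise

For an integer $k\ge t_0$, to be chosen, define

$$\mathcal A=\big\{s\in\{0,1\}^N:\ A(s)\ge\tfrac12\min(A_0,A^*),\ \ \|X_k(s)-y\|\le\sigma\big\}.$$

Take any sequence $s\in\mathcal A$, and let $x_t$ be a limit of $X_t(s)$. By (15) and Lemma 6,

$$\|x_{k+j}-y\|\le\sigma/8+\rho_0^j\,\zeta(\sigma),\qquad j\ge0. \tag{20}$$

Note that $\hat x_t$ is a linear combination of $x_t$ and $x_{t+1}$. Given a small $\varepsilon$, we can therefore fix $\sigma$, independently of $k$, so that for all $t\ge k$

$$V(x_t),\,V(\hat x_t)\ge V^*/2,\qquad A(x_t)\ge3A^*/4,\qquad |m(x_t)-m^*|+\|b(x_t)\|\le\varepsilon/4. \tag{21}$$

Since $\mathcal D\le\ln2$, (10) also bounds $\|h(x_t)\|$ and $\|h(S^n(t))\|$ for $t\ge k$. In this subsection the constants $K,\kappa$ do not depend on $k$ or $s$.

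Equation (20) controls the mean state. To return to $\mathcal A$ we must also control individual runs.

**Lemma 7.** *Let $e_j$ be the spread of $X_j(S^n(2k))$ about $x_{2k+j}$. If $k$ is large enough, then $e_k\le\sigma^2/16$ for every sequence $s\in\mathcal A$.*

*Proof.* **The noise does not die out.** Let $\mu_t=V(X_1(S^n(t)))$, which by (11) does not depend on $n$. We show that $\mu_{2k}\ge\kappa$.

For $T>0$, concavity gives $\mu_{2k}\ge r\,\mathbb E[g(1-g)](h(S^n(2k)))\ge\kappa$, since the field is bounded in $L^2$.

For $T=0$ we have $\mu_t=r(1-r)\|S^n(t)-g(h(S^n(t)))\|^2$. Put $u=X_1(S^n(t))$, which takes at most four values. The one-step continuations of $S^n(t)$ are $1[U^l<u]$, with fields $h(u)+\sqrt{\alpha\mu_t}\,z^l$. Under the reference law the pairs $(U^l,z^l)$ are independent and have independent components. Averaging over $l$ as in (13) gives

$$\mu_{t+1}=r(1-r)\,\mathbb E[u(1-\hat u)+\hat u(1-u)]\ge r(1-r)\,[\mu_t+V(\hat u)]. \tag{22}$$

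Now average over $n$. The vectors $u$ have spread $V(x_{t+1})-\mu_t$ about $x_{t+1}$. Equations (13), (17) and (21) give

$$\mu_{t+1}\ge\kappa\sqrt{\mu_t}\qquad(t\ge k). \tag{23}$$

To start this recursion, count the flips up to time $k$:

$$V^*/2\le V(x_k)\le\|S^n(k)-s\|^2\le\frac1{1-r}\sum_{t<k}\mu_t.$$

So some $\mu_t$ with $t<k$ is at least $\kappa/k$, and (22) gives $\mu_k\ge e^{-Kk}$. Iterating (23) yields $\mu_{2k}\ge\kappa^2(e^{-Kk}/\kappa^2)^{2^{-k}}\ge\kappa^2/2$ for large $k$.

**The spread contracts.** Put $\tau_j=e_j/V(x_{2k+j})\in[0,1]$. Since $V\le1/4$, we have $\tau_1\le1-4\mu_{2k}\le1-\kappa$.

Fix $j$ and abbreviate $x=x_{2k+j}$ and $u^n=X_j(S^n(2k))$. Let $g_l$ be the coefficients of $z\mapsto g(h(x)+\sqrt{\alpha V(x)}\,z)$ in the orthonormal Hermite basis. By (13) and Mehler's formula,

$$\lim_{L\to\infty}\frac1L\sum_{n\le L}\|\hat u^n-\hat x\|^2=\mathbb E\sum_{l\ge1}g_l^2\,\tau_j^l. \tag{24}$$

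As $0\le g\le1$, we have $\sum_{l\ge1}g_l^2\le\hat x(1-\hat x)$.

Among functions with values in $[0,1]$ and given mean, $|g_1|$ is largest for the indicator of a half-line. With $\Phi$ the normal distribution function, this gives

$$g_1^2\le\theta\,\hat x(1-\hat x),\qquad\theta=\sup_z\frac{\Phi'(z)^2}{\Phi(z)(1-\Phi(z))}<1.$$

The ratio is below one at each $z$ by the strict Cauchy–Schwarz inequality, and it is continuous and vanishes at infinity. Thus (24) is at most $V(\hat x)[\theta\tau_j+(1-\theta)\tau_j^2]$.

Both $u^n$ and $x$ evolve by (14). Convexity of the squared norm and concavity of $V$ give

$$e_{j+1}\le(1-r)\tau_jV(x)+rV(\hat x)[\theta\tau_j+(1-\theta)\tau_j^2],\qquad V(x_{2k+j+1})\ge(1-r)V(x)+rV(\hat x).$$

With (21) we conclude that

$$\tau_{j+1}\le\tau_j-2r(1-\theta)V^*\,\tau_j(1-\tau_j).$$

Since $\tau_1\le1-\kappa$, the $\tau_j$ decay geometrically at a rate independent of $k$. Finally $e_k\le\tau_k/4$. ∎

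### 3.3 Lifetime of the retrieval state

We now prove Theorem 1(i). Choose $k$ so large that Lemma 7 holds, that $\rho_0^{2k}\zeta(\sigma)\le\sigma/4$, and that $|F^t(m_0)-m^*|\le\varepsilon/2$ for $t\ge k$.

For any sequence $s\in\mathcal A$, Lemma 7 and (20) show that $\|X_k(S(2k))-y\|\le5\sigma/8$ in the limit. Combine this with (21) and (11). There is $\delta_0>0$ such that, with $P_s$-probability at least $1-e^{-3\delta_0N}$,

$$S(2k)\in\mathcal A\qquad\text{and}\qquad|m(S(t))-m^*|+B(S(t))\le\varepsilon/2\quad(k\le t\le3k). \tag{25}$$

For large $N$, one $\delta_0$ works for all realizations in $\Omega_N$ and all $s\in\mathcal A$. Otherwise a sequence of counterexamples with failure probability $e^{-o(N)}$ would contradict (11).

Next let $s$ differ from $s_0$ in $o(N)$ neurons. By Lemma 2, $X_t(s)$ and $X_t(s_0)$ have the same limits. Hence $s\in\mathcal A$ for large $N$. By section 2.3 and (11), the inequality in (6) holds for $t\le k$ with exponentially small failure probability. Arguing again by contradiction, both statements hold within a fixed distance $\delta_1N$ of $s_0$, with failure probability at most $e^{-3\delta_1N}$.

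Apply (25) at the times $0,2k,4k,\dots$, using the Markov property. The corresponding intervals cover all $t\ge k$. A union bound over at most $e^{\delta N}$ blocks proves (6) with $\delta=\min(\delta_0,\delta_1)$. ∎

For $T>0$ the exponential time scale cannot be improved. By (8) and (10), every state with $m$ near $m^*$ has bounded fields at all but a small fraction of the neurons. With probability at least $e^{-KN}$ all these neurons fire at the next step. Since $A^*<1$, the network then leaves the neighbourhood of $m^*$.

### 3.4 Instability against other patterns

We prove Theorem 1(ii). Suppose that (6) holds for a small $\varepsilon$ and some $\delta$. Overwrite the first $\lfloor\delta N\rfloor$ entries of $s_0$ either by $\xi^2$ or by $1-\xi^2$. The two results differ in their overlap with $\eta^2$ by $2\delta\sqrt{a(1-a)}+o(1)$, so for one of them $B$ stays away from zero.

This state is independent of the dilution, and Lemma 1 does not use $B(s_0)\to0$. Its runs therefore have $\mathcal D=0$, and their means $x_t$ satisfy (16). Put $b_t=b(x_t)$ and $\Gamma_t(u)=\mathbb E\,\phi_{\alpha A(x_t)}(f_{m(x_t)}+u)$. Lemma 1(a) gives

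$$\langle b_t,b_{t+1}\rangle=(1-r)\|b_t\|^2+r\,\mathbb E[b_t\Gamma_t(b_t)].$$

Since $\Gamma_t$ is strictly increasing and $b_t$ is centred, $b_t\ne0$ for all $t$. For large $t$, (6) gives $|m(x_t)-m^*|\le2\varepsilon$ and $\|b_t\|\le\varepsilon$. Expanding $\Gamma_t$ and using the fourth moment bound yields

$$\|b_{t+1}\|\ge(1-r+r\chi-K\varepsilon)\|b_t\|.$$

For $\chi>1$ and small $\varepsilon$, this contradicts $\|b_t\|\le\varepsilon$. ∎

This case does occur. Take $T=0$, $Q=0$ and $\alpha<1/\pi$. At $a=0$ the map (4) has a fixed point with $A^*=1/2$ and $M^*=\Phi(M^*\sqrt{2/\alpha})-1/2>0$. It is stable by concavity, but $\chi=1/\sqrt{\pi\alpha}>1$. By the implicit function theorem, these properties persist for small $a>0$ and small $T\ge0$. Thus the two overlaps of [7] alone do not decide whether a retrieval state is stable.

## 4. Critical storage capacity

We now use the threshold $Q_a$ of [7], defined by $a\phi_\uparrow+(1-a)\phi_\downarrow=a$. It is smooth in $m$ by the implicit function theorem, and it is the constant $0$ when $a=1/2$. Put

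$$\Lambda(M)=\phi_{\alpha a}^{-1}\big(a+(1-a)M\big)-\phi_{\alpha a}^{-1}(a-aM),$$

$$\alpha_c(a,T)=\sup\{\alpha>0:\ \Lambda(M)<M\text{ for some }M\in(0,1)\}, \tag{26}$$

with $\sup\emptyset=0$.

**Theorem 2.** *Let $Q=Q_a$ and $s_0=\xi$. If $\alpha<\alpha_c$, then Theorem 1(i) applies with $m^*=(M^*,a)$, where $M^*>0$ is the largest root of $\Lambda(M)=M$. If $\alpha>\alpha_c$, it applies with $m^*=(0,a)$.*

Below $\alpha_c$ the pattern is therefore retained for an exponentially long time. Above $\alpha_c$ the overlap falls below any given level in a bounded number of steps, and it stays there for an exponentially long time.

*Proof.* We have $m_0=(1,a)$. The map $F$ preserves the line $A=a$ and acts on it by $M\mapsto(1-r)M+r\Lambda^{-1}(M)$. At a fixed point its eigenvalues are $1-r$ and $1-r+r/\Lambda'(M^*)$.

For $v>0$ the density $\phi_v'$ is symmetric and $(\ln\phi_v')''<0$. This is clear for $T=0$. For $T>0$, $(\ln\phi_v')''(h)=-1/v+\mathrm{Var}/v^2$, where Var is the variance of the density proportional to $g'(x)e^{-(h-x)^2/2v}$. The Brascamp–Lieb inequality [20] bounds the variance of a density $e^{-W}$ by the mean of $1/W''$. Since $(\ln g')''<0$, it gives $\mathrm{Var}<v$.

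Hence $I(u)=\phi_v'(\phi_v^{-1}(u))$ satisfies $I''<0$ and $I(u)=I(1-u)$, and it vanishes at $0$ and $1$. The heat equation gives $\partial_v\phi_v^{-1}=-I'/2$, so $\partial_v(1/I)=-I''/2>0$. With $v=\alpha a$,

$$\Lambda'(M)=\frac{1-a}{I_\uparrow}+\frac a{I_\downarrow},\qquad I_\uparrow=I\big((1-a)(1-M)\big),\qquad I_\downarrow=I\big(a(1-M)\big).$$

Thus $\Lambda'$ is convex in $M$ and strictly increasing in $\alpha$. The same holds for $\Lambda(M)/M=\int_0^1\Lambda'(sM)\,ds$, which diverges as $M\to1$. Its minimum over $[0,1)$ is below one for $\alpha<\alpha_c$ and above one for $\alpha>\alpha_c$.

In the first case, convexity makes $\Lambda(M)/M$ cross the level one with positive slope at $M^*$. So $\Lambda'(M^*)>1$, and the iterates from $M=1$ decrease to $M^*$. In the second case $\Lambda'(0)>1$, and the iterates decrease to $M^*=0$.

It remains to check that $\chi<1$. At the fixed point, $\chi=aI_\uparrow+(1-a)I_\downarrow$ and $\Lambda'=\chi/(I_\uparrow I_\downarrow)$. Also

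$$I_\uparrow I_\downarrow-\chi^2=(I_\uparrow-I_\downarrow)\big((1-a)^2I_\downarrow-a^2I_\uparrow\big).$$

For $a\le1/2$, symmetry and concavity of $I$ give $I_\downarrow\le I_\uparrow\le\frac{1-a}aI_\downarrow$, so both factors are nonnegative. For $a\ge1/2$ both are nonpositive. Therefore $\chi\le1/\Lambda'(M^*)<1$. ∎

- **Zero temperature.** Equation (26) becomes
$$\alpha_c(a,0)=\sup_{0<M<1}\frac{M^2}{a\,\big[\Phi^{-1}(a+(1-a)M)-\Phi^{-1}(a-aM)\big]^2}.$$
This is the one-step capacity of [7], maximized over the states with $A=a$. It is the exact retrieval threshold for every $r<1$. For $a=1/2$ it equals $1/\pi$.

- **Dependence on temperature.** Letting $\alpha\to0$ in $\Lambda$ shows that $\alpha_c>0$ exactly when $T$ is below
$$T_c(a)=\sup_{0<M<1}\ 2M\Big/\ln\frac{(a+(1-a)M)(1-a+aM)}{a(1-a)(1-M)^2}.$$
This is the one-step critical temperature of [7], maximized over the same states.

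- **Dependence on connectivity.** The rates in (2) are arbitrary, so the result is uniform in the dilution. For $\alpha\ne\alpha_c$ and each $\varepsilon$ there is $\delta$ such that (6) holds, on networks of probability at least $1-\varepsilon$, whenever $C\ge1/\delta$, $c\le\delta$ and $|p/C-\alpha|\le\delta$. Indeed, counterexamples with $\delta\to0$ would form a sequence satisfying (2). This includes bounded $C$ and a fixed small fraction $c$.

## 5. Conclusion

We have shown that the one-step equations of the diluted network hold for exponentially long times throughout the range $1\ll C\ll N$. Besides stability of the fixed point, the only condition is $\chi<1$, and this condition is sharp apart from the marginal case $\chi=1$. With the activity-preserving threshold, the dynamical capacity is an exact threshold between retention and loss of a pattern.

Some questions remain. The fully deterministic case $T=0$, $r=1$ is not covered, because Lemma 7 needs a source of noise. The proof does not determine the exponent of the lifetime. It also concerns cues and their Hamming neighbourhoods, and does not classify the trajectories of all other initial states.

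## Appendix. Calculation of the field distribution

We prove Lemma 1. As test functions we use polynomials with rational coefficients in the arctangents of finitely many coordinates. They form a countable set of bounded Lipschitz functions, dense in the continuous functions on the compactified space.

Each estimate below holds with error $o(1)$ and probability tending to one. A diagonal argument gives events $\Omega_N$ on which all of them hold, together with the convergence required of the cue. For estimates involving $U$, Markov's inequality lets us choose $\Omega_N$ so that their conditional probability tends to one.

**The other patterns.** Write $\eta\theta=\sum_{\nu\ge2}\theta_\nu\eta^\nu$. Since $p/N\to0$ and the entries are bounded and independent, the Gram matrix $\langle\eta^\nu,\eta^{\nu'}\rangle$ tends to the identity in operator norm [21, Theorem 4.6.1]. Thus $\|\eta\theta\|=(1+o(1))|\theta|$. Also $\mathsf bY=\eta\theta$ with $|\theta|=B(Y)\le(1+o(1))\|Y\|$.

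For fixed $n$, the set $|\theta^1|,\dots,|\theta^n|\le2$ has a net of size $e^{o(N)}$ whose mesh tends to zero slowly. Apply Hoeffding's inequality and a union bound. Uniformly on this set, the empirical law of $(\xi,\eta\theta^1,\dots,\eta\theta^n)$ is close to the law of a single row.

In a single row the $\eta\theta^j$ are centred, independent of $\xi$, and have covariances $\theta^j\cdot\theta^{j'}$. Moreover $\eta\theta$ is sub-Gaussian with constant $K|\theta|$. These properties pass to the limit. So does the identity $\langle\eta\theta^j,Y^{j'}\rangle=\theta^j\cdot\theta^{j'}$, because $\|\eta\theta^j\|$ is bounded. This proves (a).

**The variance of the dilution noise.** Put $W_{ik}=w_{ik}^2/p-1$ for $i\ne k$ and $W_{ii}=0$. All moments of $W_{ik}$ are bounded. For distinct $i,j,k$, with $\eta_i=(\eta_i^\nu)_\nu$,

$$E[W_{ij}W_{jk}\mid\eta_i,\eta_k]=\Big(\frac{|\eta_i|^2}p-1\Big)\Big(\frac{|\eta_k|^2}p-1\Big)+\frac{2w_{ik}^2}{p^2}+O(1/p),$$

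which tends to zero in $L^2$. The conditional variance of $(W^2)_{ik}/N$ is $O(1/N)$. Hence $E\operatorname{tr}W^4=o(N^4)$, and $\|W\|_{\rm op}=o(N)$ in probability.

Condition on the patterns and the cue, and fix binary vectors $\mathbf Y=(Y^1,\dots,Y^n)$. The rows $(\mathsf Z\mathbf Y)_i$ are independent and centred, with covariances

$$(1-c)\frac pC\cdot\frac1N\sum_{k\ne i}(1+W_{ik})Y_k^jY_k^{j'}.$$

On average over $i$, and uniformly in $\mathbf Y$, these are within $o(1)$ of $\Sigma_{jj'}(\mathbf Y)=\alpha\langle Y^j,Y^{j'}\rangle$. The sum of the third absolute moments in row $i$ is at most $Kc\sum_k|w_{ik}|^3/C^3$. Its average over $i$ has expectation $O(C^{-1/2})$.

Lyapunov's central limit theorem now shows that, for bounded Lipschitz functions, $(\mathsf Z\mathbf Y)_i$ can be replaced by a Gaussian of covariance $\Sigma(\mathbf Y)$. The errors sum over $i$ to $o(N)$, uniformly in $\mathbf Y$.

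**The entropy inequality.** Let $\omega_i$ consist of $\xi_i$, $(s_0)_i$ and finitely many entries $(\eta\theta^j)_i$. Let $U_i$ consist of finitely many $U_i^l$, and put $O_i=(\omega_i,U_i,(\mathsf Z\mathbf Y)_i)$.

Take a test function $\psi$. Take also a probability kernel $\Pi(\mathbf y\mid O)$ on $\{0,1\}^n$, proportional for each $\mathbf y$ to the exponential of a test function. Define

$$L(\Sigma,\omega)=\ln E\,e^{\psi(\omega,U,G)},\qquad G\sim\mathcal N(0,\Sigma),$$

$$\mathcal S(\mathbf Y,\theta)=\sum_i\big[\psi(O_i)+\ln\Pi(\mathbf Y_i\mid O_i)-L(\Sigma(\mathbf Y),\omega_i)\big].$$

Fix $\theta$ and a value of $\Sigma$. The integrands are bounded above and away from zero. Independence of the rows and the Gaussian replacement therefore give, whenever $\Sigma(\mathbf Y)=\Sigma$,

$$E\,e^{\mathcal S(\mathbf Y,\theta)}\le e^{o(N)}\prod_iq_i(\mathbf Y_i),\qquad q_i(\mathbf y)=e^{-L(\Sigma,\omega_i)}\,E\big[e^{\psi(\omega_i,U,G)}\,\Pi(\mathbf y\mid\omega_i,U,G)\big].$$

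Each $q_i$ is a probability distribution, so the sum over these $\mathbf Y$ is at most $e^{o(N)}$. There are at most $(N+1)^{n^2}$ values of $\Sigma$, and the net for $\theta$ has $e^{o(N)}$ points. By Markov's inequality and the Lipschitz bounds, $\sup_{\mathbf Y,\theta}\mathcal S\le o(N)$ with probability tending to one.

In any limit this gives

$$\mathbb E\psi-\mathbb EL(\Sigma,\omega)\le-\mathbb E\ln\Pi(\mathbf Y\mid O).$$

By Jensen's inequality, $\mathbb EL$ is at most the logarithm of the reference expectation of $e^\psi$. The supremum over $\psi$ therefore bounds the relative entropy, by the Donsker–Varadhan formula. The infimum of the right side over $\Pi$ is $H(\mathbf Y\mid O)$. Letting the numbers of coordinates of $\omega$ and $U$ tend to infinity proves (8). ∎

## References

1. Hopfield J J 1982 *Proc. Natl Acad. Sci. USA* **79** 2554
2. Tsodyks M V and Feigel'man M V 1988 *Europhys. Lett.* **6** 101
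3. Buhmann J, Divko R and Schulten K 1989 *Phys. Rev. A* **39** 2689
4. Derrida B, Gardner E and Zippelius A 1987 *Europhys. Lett.* **4** 167
5. Tsodyks M V 1988 *Europhys. Lett.* **7** 203
6. Evans M R 1989 *J. Phys. A* **22** 2103
7. Großkinsky S 1999 Dynamical properties of a randomly diluted neural network with variable activity, arXiv:cond-mat/9903114
8. Coolen A C C 2000 Statistical mechanics of recurrent neural networks II. Dynamics, arXiv:cond-mat/0006011
9. Ben Arous G and Guionnet A 1995 *Probab. Theory Relat. Fields* **102** 455
10. Moynot O and Samuelides M 2002 *Probab. Theory Relat. Fields* **123** 41
11. Arnese M and Hu K 2026 Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics, arXiv:2604.05234
12. Touboul J 2026 Universality in randomly connected neural networks: old and new on a conjecture of Geman and Hwang, arXiv:2610.38893
13. Bovier A and Gayrard V 1992 *J. Stat. Phys.* **69** 597
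14. Löwe M and Vermet F 2013 Capacity of an associative memory model on random graph architectures, arXiv:1303.4542
15. Derrida B 1989 *J. Phys. A* **22** 2069
16. van Vreeswijk C and Sompolinsky H 1998 *Neural Comput.* **10** 1321
17. Backhausz Á and Szegedy B 2016 On the almost eigenvectors of random regular graphs, arXiv:1607.04785
18. Talagrand M 1996 *Geom. Funct. Anal.* **6** 587
19. Marton K 1996 *Ann. Probab.* **24** 857
20. Brascamp H J and Lieb E H 1976 *J. Funct. Anal.* **22** 366
21. Vershynin R 2018 *High-Dimensional Probability* (Cambridge University Press)
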